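\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Infrared tomography of the quantum bounce in a minisuperspace model of Lema\^{\i}tre-Tolman-Bondi dust collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infrared modes of a collapsing dust cloud have been proposed as carriers of information about its quantum bounce. The evidence so far comes from a special family of wave packets in the marginally bound Lema\^{\i}tre-Tolman-Bondi model. We determine how much information these modes carry for an arbitrary state. We prove that the mode spectrum on any interval of wave numbers, followed in dust proper time, fixes both the operator ordering parameter and the entire density matrix. The interval can be arbitrarily narrow and arbitrarily deep in the infrared, and no assumption of purity, smoothness or bounded energy is needed. The bounce radius is therefore fixed as well, whereas the zero mode alone does not fix it. For smooth wave packets in a band of positive energies we also obtain explicit signatures. Outgoing infrared modes always lag behind incoming ones, by a time that is independent of the phases of the state. For a narrow band, the bounce radius equals the classical radius evaluated at the duration of the zero-mode signal, up to an error that we bound. The pointwise infrared flip and the proportionality between peak amplitude and bounce radius, found earlier for the special family, are shown to fail for general states.
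\end{abstract}

\maketitle

\section{Introduction}

General relativity predicts that a sufficiently compact cloud of matter ends in a singularity, and a quantum theory of gravity is expected to say what happens instead. In the canonical approach the answer is sought from the Wheeler-DeWitt equation \cite{DeWitt}. This equation becomes tractable in minisuperspace models, where symmetry leaves finitely many degrees of freedom. Many such models replace the singularity by a bounce. One then wants to know which observables keep a record of the bounce, and how much of that record depends on the choices made in quantization.

Dust collapse is a convenient setting for these questions, because the dust supplies a clock \cite{BK}. A unitary bounce was obtained for a null shell in \cite{HK}, and for the marginally bound Lema\^{\i}tre-Tolman-Bondi (LTB) model by Kiefer and Schmitz \cite{KS}. Subsequent developments are reviewed in \cite{KM}, and a loop quantization of the same model is studied in \cite{CS}.

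Sahota and Lochan \cite{SL} decomposed a wave packet of the Kiefer-Schmitz model into incoming and outgoing modes of the momentum conjugate to the areal radius. They found that the infrared modes flip from mainly incoming to mainly outgoing at the bounce, and that the zero-mode intensity at that instant is proportional to the bounce radius. At fixed operator ordering, their calculation concerns a one-parameter family of pure states related by scaling. Its energy profile is tied to the ordering parameter, so that, as they point out, the two influences on the infrared amplitude could not be separated. Later work follows the ordering ambiguity in other quantities of the related cosmological models \cite{SL2,Sahota,MSL}. To our knowledge the infrared statements have not been extended to general states.

The question of what a time-dependent distribution reveals about a state belongs to quantum tomography. A density matrix can be reconstructed from position distributions in a known potential \cite{LR,LS} or from rotated quadratures \cite{KLP}, and tomograms have been introduced in quantum cosmology \cite{MMS}. Recently, uniqueness of pure states on the line from the modulus of the wave function has been proved for a wide class of given potentials \cite{PRT}. The present problem differs from these in that only a small part of one momentum distribution is available, while the state may be mixed and the Hamiltonian is not fully known.

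In this work we show that this small part is enough. For every density matrix and every ordering, the time-resolved spectrum on any interval of wave numbers determines the ordering parameter and the state. The infrared sector thus contains all the information in the model, and the effects of ordering and of energy profile can always be separated. We then derive the forms that the flip and the radius estimate of \cite{SL} take for general smooth wave packets.

Section \ref{model} recalls the quantum model, and Sec.~\ref{modes} sets up the mode decomposition of a general state. The uniqueness result is proved in Sec.~\ref{tomo}. The explicit infrared signatures are derived in Sec.~\ref{IR}, and we conclude in Sec.~\ref{concl}. Two appendices contain the asymptotic estimates and the Laplace transform argument used in the proof.

\section{Quantum dynamics of the marginal LTB model}\label{model}

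We set $G=c=\hbar=1$. The outermost shell of the cloud has areal radius $R$, momentum $P=-R\dot R$ and Hamiltonian $H=-P^2/2R=-E$, where $E$ is the ADM energy and the dot refers to dust proper time $\tau$ \cite{KS}. A classical trajectory with its singularity at $\tau=0$ obeys
\begin{equation}
R_{\rm cl}(\tau)=\left(\tfrac92E\tau^2\right)^{1/3},\qquad |P|^3=6E^2|\tau|. \label{cl}
\end{equation}
The quantum evolution is $i\partial_\tau\psi=\hat H\psi$ on $L^2(\mathbb R^+,R^{1-a-2b}dR)$, with
\begin{equation}
\hat H=\tfrac12R^{-1+a+b}\,\partial_R\,R^{-a}\,\partial_R\,R^{-b}.
\end{equation}
In terms of $u=R^{(1-a-2b)/2}\psi\in L^2(\mathbb R^+,dR)$, the energy operator $\hat h=-\hat H$ is
\begin{equation}
\hat h=-\frac12\partial_R\frac1R\partial_R+\frac{\sigma^2-1}{2R^3},\qquad \sigma=\frac{|1+a|}{2}.
\end{equation}
The ordering therefore enters only through $\sigma\geq0$. The stationary modes used in \cite{KS,SL} are
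\begin{equation}
e_E(R)=\sqrt{\tfrac23}\,R\,J_\nu\!\left(\tfrac23\sqrt{2E}\,R^{3/2}\right),\qquad \nu=\tfrac23\sigma,\quad E>0.
\end{equation}
By the Hankel inversion theorem, the expansion
\begin{equation}
u(R,\tau)=\int_0^\infty dE\,A(E)\,e^{iE\tau}e_E(R)
\end{equation}
is a unitary map from $A\in L^2(\mathbb R^+,dE)$ to $u$. This fixes the self-adjoint Hamiltonian with which we work, as in \cite{SL}. For $\sigma\geq3/2$ it is the only one \cite{KS}. The infrared analysis of \cite{SL} corresponds to $A\propto E^{\nu/2}e^{-\lambda E/2}$.

We allow an arbitrary density matrix $\rho=\sum_jp_j|A_j\rangle\langle A_j|$, with normalized $A_j$, $p_j\geq0$ and $\sum_jp_j=1$. Its coherences at frequency $\omega\geq0$ are
\begin{equation}
\rho_\omega(E)=\sum_jp_j\,A_j(E+\omega)\overline{A_j(E)}.
\end{equation}
The Cauchy-Schwarz inequality and the continuity of translations in $L^2$ show that $\omega\mapsto\rho_\omega$ is continuous with values in $L^1(dE)$. Also $\int\rho_0\,dE=1$. Since $\rho$ is Hermitian, the functions $\rho_\omega$ with $\omega>0$ determine it.

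\section{Mode decomposition of a general state}\label{modes}

The momentum operator of \cite{SL} acts on $u$ as $-i\partial_R$. Its modes $e^{ikR}$ are incoming for $k>0$ and outgoing for $k<0$. We introduce
\begin{equation}
\hat u(z,\tau)=\int_0^\infty dR\,e^{-zR}u(R,\tau),\qquad
n_k(\tau)=\frac1{2\pi}\sum_jp_j\,|\hat u_j(ik,\tau)|^2 .
\end{equation}
For a pure state, $2\pi n_k$ is the radiation profile $|\tilde\psi_k|^2$ of \cite{SL}. Plancherel's theorem makes $n_k$ a probability density in $k$. It is the density of the usual positive operator valued measure for momentum on a half-line \cite{EM}, and orthogonality of the modes is not required. The same theorem shows that $\hat u(\epsilon+ik)$ has norm at most $\sqrt{2\pi}\|u\|$ in $L^2(dk)$, and converges there to $\hat u(ik)$ as $\epsilon\downarrow0$.

For $\re z>0$ the function $e^{-zR}$ is square integrable. Parseval's identity for the Hankel transform then gives
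\begin{equation}
\hat u(z,\tau)=\int_0^\infty dE\,A(E)\,e^{iE\tau}\,\Phi(E,z),\qquad
\Phi(E,z)=\sqrt{\tfrac23}\,\alpha_E^2\,L(\alpha_Ez), \label{uhat}
\end{equation}
where $\Phi(\cdot,z)\in L^2(dE)$ and
\begin{equation}
\alpha_E=(2E)^{-1/3},\qquad L(z)=\int_0^\infty dr\,e^{-zr}\,r\,j(r),\qquad j(r)=J_\nu\!\left(\tfrac23r^{3/2}\right).
\end{equation}
The decomposition of every state is thus governed by the single function $L$.

\subsection{Analytic structure of the mode function}

Let $Z$ and $X$ be the Laplace transforms of $j$ and $\sigma j/r$, with the convention $X\equiv1$ when $\sigma=0$. Transforming Bessel's equation $(rj')'+r^2j=\sigma^2j/r$, we find
\begin{equation}
X'=-\sigma Z,\qquad Z'=-L,\qquad L'=z^2L-zZ-\sigma X. \label{sys}
\end{equation}
This linear system has polynomial coefficients, so all three functions extend to entire functions. They are real on the real axis. Two more differentiations give
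\begin{equation}
L''=z^2L'+3zL+(\sigma^2-1)Z,\qquad L'''=z^2L''+5zL'+(4-\sigma^2)L. \label{ode}
\end{equation}
The values at the origin follow from Abel's theorem and Weber's integral \cite{DLMF},
\begin{equation}
\int_0^\infty x^\mu J_\nu(x)\,dx=2^\mu\,\frac{\Gamma\left(\frac{\nu+1+\mu}2\right)}{\Gamma\left(\frac{\nu+1-\mu}2\right)},\qquad -\nu-1<\mu<\tfrac12 .
\end{equation}
Taking $\mu=1/3$, $-1/3$ and, for $\sigma>0$, $-1$, we get
\begin{equation}
L(0)=c_\sigma\equiv3^{1/3}\frac{\Gamma\left(\frac{\sigma+2}3\right)}{\Gamma\left(\frac{\sigma+1}3\right)},\qquad Z(0)=\frac1{c_\sigma},\qquad X(0)=1,\qquad L'(0)=-\sigma. \label{init}
\end{equation}

We also need the behavior of $L$ at infinity, which is derived in Appendix \ref{asym}. In closed subsectors of the right half-plane, and along the negative axis,
\begin{align}
L(z)&=z^{-2-\sigma}\,[C_++o(1)],&&|\arg z|\leq\tfrac\pi2-\delta,\label{right}\\
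L(-x)&=x^{-2+\sigma}\,[C_-+o(1)],&&x\to+\infty.\label{left}
\end{align}
Here $C_+>0$, and
\begin{equation}
\tfrac23C_+C_-=\gamma(\sigma)\equiv\begin{cases}\sigma^2-1,&\sigma>0,\\-4/3,&\sigma=0.\end{cases}\label{gamma}
\end{equation}
The variable $s=z^3/3$ maps the sector $\Sigma=\{\pi/2\leq\arg z\leq5\pi/6\}$ onto $\re s\geq0$. Uniformly in $\Sigma$,
\begin{align}
L(z)&=C_0\,z\,e^{s}\left[1+\frac{d_1}s+O(s^{-2})\right]+O(|s|^N),\label{grow}\\
L(-z)&=C_+(-z)^{-2-\sigma}\left[1+\frac{d_2}s+O(s^{-2})\right]+O(|z\,e^{-s}|),\label{decay}
\end{align}
with constants $C_0\neq0$, $d_1$, $d_2$ and $N\geq0$.

\section{Infrared determination of the state}\label{tomo}

Let $W$ be a nonempty open interval of wave numbers, for example $(0,k_0)$ with $k_0$ as small as we like. Suppose that $n_k(\tau)$ is known for all $\tau$ and almost all $k\in W$. We will show that these data determine an analytic function of $k$ at each frequency. One limit of this function gives the ordering, and its growth gives the state.

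\subsection{Continuation from a window of wave numbers}

For a general state, $n_k(\tau)$ is not analytic in $k$. However, a coherence of frequency $\omega>0$ always involves one energy that is at least $\omega$, and this will restore analyticity in a half-plane. Define
\begin{equation}
F_\omega(z)=\int_0^\infty dE\,\rho_\omega(E)\,\Phi(E+\omega,z)\,\Phi(E,-z),\qquad \re z<0,\quad\omega>0. \label{F}
\end{equation}
The first factor $\Phi$ is bounded in $E$ because $\alpha_{E+\omega}\leq\alpha_\omega$ and $L$ is entire. The second is bounded by Eq.~\eqref{right}. Both bounds are locally uniform in $z$ and $\omega$. Hence $F_\omega(z)$ is holomorphic in $z$ and continuous in $\omega$.

Take a smooth function $\phi$ with compact support in $[\omega_0,\infty)$, where $\omega_0>0$, and put $g(\tau)=(2\pi)^{-1}\int\phi(\omega)e^{-i\omega\tau}d\omega$. We claim that
\begin{equation}
\lim_{\epsilon\downarrow0}\int d\omega\,\phi(\omega)F_\omega(-\epsilon+ik)=2\pi\int d\tau\,g(\tau)\,n_k(\tau)\label{bv}
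\end{equation}
in $L^1(dk)$ on every bounded interval.

Consider first a pure state. Let $v_E$ be the wave function whose energy amplitude is $E'\mapsto\phi(E-E')\overline{A(E')}$. It vanishes for $E<\omega_0$, and $\int\|v_E\|^2dE=\|\phi\|_2^2$. Set
\begin{equation}
Y^\pm_\epsilon(k)=\int_{\omega_0}^\infty dE\,A(E)\,\Phi(E,\pm\epsilon+ik)\,\hat v_E(\epsilon-ik).
\end{equation}
By Eq.~\eqref{uhat} and Fubini's theorem, $Y^-_\epsilon$ is the integral on the left of Eq.~\eqref{bv}, while
\begin{equation}
Y^+_\epsilon(k)=\int d\tau\,g(\tau)\,|\hat u(\epsilon+ik,\tau)|^2 .
\end{equation}
By dominated convergence, $Y_\epsilon^+$ tends in $L^1(dk)$ to the right side of Eq.~\eqref{bv}. For $E\geq\omega_0$ and $k$ in a bounded interval $J$, the two values $\Phi(E,\pm\epsilon+ik)$ differ by at most $C\epsilon$. Therefore
\begin{equation}
\|Y^+_\epsilon-Y^-_\epsilon\|_{L^2(J)}\leq C\epsilon\sqrt{2\pi}\int dE\,|A(E)|\,\|v_E\|\leq C\epsilon\sqrt{2\pi}\,\|\phi\|_2 ,
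\end{equation}
which proves the claim. This bound and the bound $\|Y^+_\epsilon\|_1\leq2\pi\|g\|_1$ do not depend on the state. The claim thus extends to mixtures by summing with the weights $p_j$.

Now let two pairs $(\sigma,\rho)$ and $(\sigma',\rho')$ produce the same data on $W$. The difference of their functions $\int\phi F_\omega\,d\omega$ is holomorphic for $\re z<0$, and its boundary values vanish on the segment $iW$. Extended by zero across that segment, it solves the Cauchy-Riemann equation in the sense of distributions. It is then holomorphic across the segment and vanishes identically. Since $\phi$ is arbitrary and $F_\omega$ is continuous in $\omega$, the two pairs have the same $F_\omega(z)$ for all $\omega>0$ and $\re z<0$.

\subsection{Signature of the operator ordering}

On the negative axis, Eq.~\eqref{F} reads
\begin{equation}
x^4F_\omega(-x)=\frac23\int_0^\infty dE\,\rho_\omega(E)\,\big[y^2L(-y)\big]_{y=\alpha_{E+\omega}x}\,\big[y^2L(y)\big]_{y=\alpha_Ex}.
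\end{equation}
By Eqs.~\eqref{left} and \eqref{right}, the brackets are bounded by $C(1+y)^{\sigma}$ and $C(1+y)^{-\sigma}$ respectively. Their product is bounded, because $\alpha_{E+\omega}<\alpha_E$. Dominated convergence gives
\begin{equation}
\lim_{x\to\infty}x^4F_\omega(-x)=\gamma(\sigma)\int_0^\infty dE\,\rho_\omega(E)\left(\frac E{E+\omega}\right)^{\sigma/3}.
\end{equation}
As $\omega\downarrow0$, the last integral tends to $\int\rho_0\,dE=1$. The state drops out, and we are left with
\begin{equation}
\lim_{\omega\downarrow0}\,\lim_{x\to\infty}x^4F_\omega(-x)=\gamma(\sigma). \label{order}
\end{equation}
The function $\gamma$ in Eq.~\eqref{gamma} is one-to-one on $[0,\infty)$. Hence $\sigma=\sigma'$.

\subsection{Recovery of the density matrix}

The two states now share the function $\Phi$. For each $\omega>0$, the difference $\varrho_\omega=\rho_\omega-\rho'_\omega$ satisfies
\begin{equation}
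\int_0^\infty dE\,\varrho_\omega(E)\,\Phi(E+\omega,z)\,\Phi(E,-z)=0,\qquad\re z<0. \label{zero}
\end{equation}
Suppose that $\varrho_\omega\neq0$ for some $\omega$. We change variables by
\begin{equation}
t=\alpha_{E+\omega}^3=\frac1{2(E+\omega)},\qquad m(t)=\varrho_\omega(E)\,\alpha_{E+\omega}^3\,\alpha_E^{-\sigma}\left|\frac{dE}{dt}\right| .
\end{equation}
Let $t_*\in(0,1/2\omega]$ be the largest point of the essential support of $m$. The function $m$ is integrable on $[t_*/2,t_*]$.

We evaluate Eq.~\eqref{zero} for $z\in\Sigma$, with $s=z^3/3$ in the region
\begin{equation}
D_\ell=\{s:\ \re s\geq\ell\log(2+|\im s|)\}.
\end{equation}
In this region $|s|\leq Ce^{\re s/\ell}$. Thus a given exponential $e^{-\eta\re s}$, $\eta>0$, decays faster than a given power of $|s|$ once $\ell$ is large enough.

For $t_*/2\leq t\leq t_*$ we have $\alpha_E^3>t\geq t_*/2$. Equations \eqref{grow} and \eqref{decay} then apply uniformly, with $s$ replaced by $st$ and $s\alpha_E^3$ respectively. Relative to the leading terms, their last terms are
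\begin{equation}
O\big(|s|^Ne^{-t\re s}\big)\quad\text{and}\quad O\big(|s\alpha_E^3|^{1+\sigma/3}e^{-\alpha_E^3\re s}\big).
\end{equation}
For large $\ell$, both are $O(s^{-2})$ in $D_\ell$. This is uniform also as $E\to0$, since $\alpha_E^{3+\sigma}e^{-\alpha_E^3\re s/2}$ is bounded. Consequently
\begin{align}
\Phi(E+\omega,z)\,\Phi(E,-z)&=\tfrac23C_0C_+\,z(-z)^{-2-\sigma}\,\alpha_{E+\omega}^3\,\alpha_E^{-\sigma}\,e^{st}K(s,t),\\
K(s,t)&=1+\frac{d(t)}s+O(s^{-2}),\label{K}
\end{align}
where $K$ is holomorphic in $s$ and $d(t)=d_1/t+2Ed_2$ is bounded.

For $t<t_*/2$ we have $E>\omega$, so that both $\alpha_E$ and $\alpha_{E+\omega}$ are bounded. By the same two estimates, these energies contribute at most $C|s|^{N+2}e^{t_*\re s/2}$ to Eq.~\eqref{zero}. Dividing by the prefactor, and increasing $\ell$ if necessary, we arrive at
\begin{equation}
\int_{t_*/2}^{t_*}dt\,m(t)\,e^{st}K(s,t)=O\big(e^{3t_*\re s/4}\big),\qquad s\in D_\ell. \label{lap}
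\end{equation}
Appendix \ref{volt} shows that Eqs.~\eqref{K} and \eqref{lap} force $m$ to vanish almost everywhere on an interval ending at $t_*$. This contradicts the definition of $t_*$. Therefore $\varrho_\omega=0$ for all $\omega>0$, and $\rho=\rho'$.

The observation time can also be shortened when $\operatorname{Tr}\rho\,e^{\epsilon\hat h}<\infty$ for some $\epsilon>0$. In that case $e^{\epsilon\hat h/2}\rho^{1/2}$ is a Hilbert-Schmidt operator, so $e^{i\hat h\tau}\rho\,e^{-i\hat h\tau}$ is analytic in trace norm for $|\im\tau|<\epsilon/2$. The probability of any set of wave numbers is then real analytic in $\tau$, and is fixed by its values on an interval. We have proved the following.

\medskip
\noindent\emph{Result 1. Let $\sigma,\sigma'\geq0$, let $\rho,\rho'$ be arbitrary density matrices, and let $W$ be a nonempty open interval. If $(\sigma,\rho)$ and $(\sigma',\rho')$ give the same $n_k(\tau)$ for all $\tau$ and almost all $k\in W$, then $\sigma=\sigma'$ and $\rho=\rho'$. If both states have a finite exponential moment of the energy, agreement on any open interval of time is sufficient.}
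\medskip

The data therefore fix the probability distribution of $R$ at all times, and with it any definition of the time and radius of the bounce. The window may consist of incoming modes only, or of outgoing modes only. The wave packets of \cite{KS,SL} have finite exponential moments, so the second statement applies to them.

\section{Infrared characteristics}\label{IR}

We now ask which features of the bounce can be read from the spectrum without analytic continuation. In this section the state is a finite mixture of smooth amplitudes $A_j$ supported in a band $[E_-,E_+]$, with $0<E_-<E_+<\infty$. We call such states regular. They are dense among all states. For them Eq.~\eqref{uhat} holds on the imaginary axis, and $n_k(\tau)$ decays rapidly in $\tau$. We write the calculations for a pure state, since all time integrals of $n_k$ and all expectation values are linear in $\rho$.

\subsection{Lag between incoming and outgoing modes}

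From Eqs.~\eqref{uhat} and \eqref{init}, the infrared excess of incoming modes is
\begin{equation}
n_k-n_{-k}=\frac{4\sigma c_\sigma}{3\pi}\,k\,\im\big(\overline{S_2}S_3\big)+O(k^3),\qquad S_n(\tau)=\int dE\,A(E)\,\alpha_E^n\,e^{iE\tau}.
\end{equation}
Let $\sigma>0$, and let $A\geq0$ consist of two narrow peaks at $E_1<E_2$. As the peaks shrink, a positive rescaling of $\im(\overline{S_2}S_3)$ converges locally uniformly to
\begin{equation}
-(\alpha_{E_1}-\alpha_{E_2})\sin[(E_2-E_1)\tau].
\end{equation}
The excess can thus change sign any number of times, although $\langle R^3\rangle$ has a single minimum by Eq.~\eqref{V} below. A flip at one instant is therefore not a general property of the model.

The order in which the modes appear on average, however, is general. With $f(E)=A(E)\Phi(E,ik)$, Plancherel's theorem in time gives
\begin{equation}
\int n_k\,d\tau=\int|f|^2\,dE,\qquad\int\tau\,n_k\,d\tau=-\int\im\big(\bar f\,\partial_Ef\big)\,dE .
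\end{equation}
The first integral is
\begin{equation}
\mathcal N(k)=\tfrac23\big\langle\alpha_E^4\,|L(ik\alpha_E)|^2\big\rangle>0, \label{fluence}
\end{equation}
and is even in $k$. In the second, the term $|\Phi|^2\im(\bar A\,\partial_EA)$ is even in $k$ as well. The remaining term is a phase derivative, as in Wigner's time delay \cite{Wigner}. Using $\partial_E\alpha_E=-\frac23\alpha_E^4$, we find
\begin{equation}
\im\big(\bar\Phi\,\partial_E\Phi\big)=\tfrac49\,k\,\alpha_E^8\,w(k\alpha_E),\qquad w(q)=-\re\big[\overline{L(iq)}\,L'(iq)\big],
\end{equation}
where $w$ is even. Let $\bar\tau(k)=\mathcal N(k)^{-1}\int\tau\,n_k\,d\tau$ be the mean time at which mode $k$ is occupied. The lag of the outgoing mode behind the incoming one is then
\begin{equation}
\Delta(k)\equiv\bar\tau(-k)-\bar\tau(k)=\frac{4k}3\,\frac{\big\langle\alpha_E^8\,w(k\alpha_E)\big\rangle}{\big\langle\alpha_E^4\,|L(ik\alpha_E)|^2\big\rangle}. \label{lag}
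\end{equation}
It depends on the state only through the energy distribution.

It remains to find the sign of $w$. Equations \eqref{ode} and \eqref{init} give $w(0)=\sigma c_\sigma$, and $w(q)=2c_0^2q^2+O(q^4)$ when $\sigma=0$. For every ordering, $w$ is thus positive on an interval $0<q<q_\sigma$, and
\begin{equation}
\Delta(k)=\begin{cases}\dfrac{4\sigma}{3c_\sigma}\dfrac{\langle\alpha_E^8\rangle}{\langle\alpha_E^4\rangle}\,k+O(k^3),&\sigma>0,\\[2ex]
\dfrac83\dfrac{\langle\alpha_E^{10}\rangle}{\langle\alpha_E^4\rangle}\,k^3+O(k^5),&\sigma=0.\end{cases}\label{lagIR}
\end{equation}
For comparison, joining the two classical branches \eqref{cl} at the singularity gives the lag $k^3/3E^2$. The term linear in $k$ is a quantum effect, and it dominates in the infrared.

For the commonly used orderings, the sign persists at all wave numbers. From Eqs.~\eqref{sys} and \eqref{ode}, with $L$ and $Z$ evaluated at $iq$,
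\begin{equation}
\frac{dw}{dq}=-\re(i\bar LL'')=\frac{q^2}2\frac{d|L|^2}{dq}+3q|L|^2+\frac{1-\sigma^2}2\frac{d|Z|^2}{dq}.
\end{equation}
Integrating from the origin, we obtain
\begin{equation}
w(q)=\sigma c_\sigma-\frac{1-\sigma^2}{2c_\sigma^2}+\frac{q^2}2|L(iq)|^2+\frac{1-\sigma^2}2|Z(iq)|^2+2\int_0^qp\,|L(ip)|^2dp .
\end{equation}
For $\sigma\leq1$ the last three terms are nonnegative. The constant $c_\sigma$ increases with $\sigma$, because the digamma function is increasing. Also $c_{1/2}^3=3[\Gamma(5/6)/\Gamma(1/2)]^3>3/4$, since $\Gamma(5/6)>1.128$. For $1/2\leq\sigma\leq1$ it follows that $2\sigma c_\sigma^3>3/4\geq1-\sigma^2$, and hence $w>0$ everywhere. This range includes the naive ordering $a=0$ and the Laplace-Beltrami ordering $a=1/2$.

\medskip
\noindent\emph{Result 2. For every regular state, the modes $k$ and $-k$ have the same time-integrated weight, and their lag is given by Eq.~\eqref{lag}. The lag is positive for $0<k<q_\sigma(2E_-)^{1/3}$, where $q_\sigma>0$ depends only on the ordering. If $1\leq|1+a|\leq2$, it is positive for all $k>0$.}

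\subsection{Infrared estimate of the bounce radius}

We measure the size of the bounce by $R_b=\min_\tau\langle R^3\rangle^{1/3}$. Bessel's equation in the variable $E$ reads
\begin{equation}
R^3e_E=\left(-\frac92\,\partial_E\,E\,\partial_E+\frac{\sigma^2}{2E}\right)e_E .
\end{equation}
Put $B(E)=E^{-2/3}A(E)$. Integration by parts then gives
\begin{align}
\langle R^3\rangle_\tau&=\frac92\int E\,|A'+i\tau A|^2dE+\frac{\sigma^2}2\langle E^{-1}\rangle\nonumber\\
&=\frac92\int E^{7/3}|B'+i\tau B|^2dE+\frac{\sigma^2-4}2\langle E^{-1}\rangle. \label{V}
\end{align}
By Eq.~\eqref{uhat}, the zero-mode signal $n_0(\tau)$ is a constant times $|\int Be^{iE\tau}dE|^2$. Its total weight defines a mass $M\in[E_-,E_+]$ through
\begin{equation}
\mathcal N(0)=\tfrac23c_\sigma^2\,(2M)^{-4/3},\qquad M^{-4/3}=\langle E^{-4/3}\rangle=\int|B|^2dE. \label{mass}
\end{equation}
Let $\tau_0=\bar\tau(0)$ be its mean time, and let $T$ be its root-mean-square duration about $\tau_0$. Plancherel's theorem gives
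\begin{equation}
\int|B'+i\tau B|^2dE=M^{-4/3}\big[T^2+(\tau-\tau_0)^2\big]. \label{T}
\end{equation}

Write $\eta=E_+/E_--1$. By Eq.~\eqref{T}, the first term in the second line of Eq.~\eqref{V} lies between $(1+\eta)^{-7/3}$ and $(1+\eta)^{7/3}$ times $\frac92M[T^2+(\tau-\tau_0)^2]$. Wirtinger's inequality for $Be^{iE\tau_0}$, which vanishes at the ends of the band, gives $T\geq\pi/(E_+-E_-)$. Hence $\langle E^{-1}\rangle/MT^2\leq\eta^2/\pi^2$, which controls the second term. Minimizing over $\tau$ yields the following.

\medskip
\noindent\emph{Result 3. For every regular state and every ordering,}
\begin{equation}
(1+\eta)^{-7/3}-\frac{4\eta^2}{9\pi^2}\ \leq\ \frac{R_b^3}{\frac92MT^2}\ \leq\ (1+\eta)^{7/3}+\frac{\sigma^2\eta^2}{9\pi^2}. \label{radius}
\end{equation}

For a cloud of sharply defined mass, the bounce radius is therefore the classical radius \eqref{cl} at a time $T$ from the singularity. This holds whatever the shape and the phases of the amplitude within its band. At a given ordering, both $M$ and $T$ are read from the zero mode.

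\subsection{Limitations of the zero mode}

The estimate of \cite{SL} uses the height of the signal instead of its duration. Within their family, both $n_0(0)$ and $\langle R\rangle_{\tau=0}$ scale as $\lambda^{1/3}$. To see that the proportionality does not extend further, take
\begin{equation}
A(E)=\epsilon^{-1/2}\chi\big((E-E_0)/\epsilon\big),
\end{equation}
with $\chi\geq0$ smooth, normalized and compactly supported. Then $\int|A|\,dE=O(\sqrt\epsilon)$. Uniformly in $\tau$, we have $n_0=O(\epsilon)$ and $u=O(\sqrt\epsilon)$ on each bounded range of $R$. As $\epsilon\to0$ at fixed $E_0$, the peak height tends to zero while $\min_\tau\langle R\rangle$ tends to infinity.

Without a restriction on the bandwidth, even the whole function $n_0(\tau)$ leaves $R_b$ undetermined. Choose a nonzero smooth real function $\chi$ supported in $(0,1)$ and energies $0<E_1<E_2<E_3$. Set
\begin{equation}
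A_j=I_j^{-1/2}E^{2/3}\chi(E-E_j),\qquad I_j=\int E^{4/3}\chi(E-E_j)^2dE .
\end{equation}
The three signals $n_0(\tau)$ equal $1/I_j$ times one common function, and $I_1<I_2<I_3$. Mix the first and third states with weights $p$ and $1-p$, where $p/I_1+(1-p)/I_3=1/I_2$. The mixture reproduces the zero mode of the second state at all times. As $E_3\to\infty$, the weight $1-p$ tends to $1-I_1/I_2>0$. By Eq.~\eqref{V}, $R_b^3$ for the mixture then grows in proportion to $E_3$. The interval in Result 1 thus cannot be replaced by the single point $k=0$.

\section{Conclusions}\label{concl}

We have shown that the infrared sector of the quantum LTB model determines the whole state of the collapsing shell. Any interval of wave numbers suffices, for pure and mixed states alike. The same data determine the ordering parameter through Eq.~\eqref{order}, independently of the state. This extends the infrared signatures of \cite{SL} from one family of wave packets to all states, and it removes the ambiguity between ordering and energy profile noted there.

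For regular states we have also identified the general counterparts of those signatures. The flip becomes a positive lag of outgoing behind incoming modes, which is linear in the wave number unless $a=-1$. For a narrow energy band, the bounce radius is set by the duration of the zero-mode signal.

Result 1 is a uniqueness statement for exact data. It relies on analytic continuation, and we have not proved a stability estimate. Results 2 and 3 need no continuation, but they assume regular states, and positivity of the lag at all wave numbers is established only for the stated orderings. We have kept the boundary condition of \cite{SL} and have not treated the other self-adjoint extensions that exist for $|1+a|<3$. Finally, $n_k(\tau)$ describes an ensemble of identically prepared shells on slices of dust time. Relating it to radiation received by an exterior observer requires a model of the exterior.

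\appendix

\section{Asymptotic behavior of the mode function}\label{asym}

Near the origin, $j(r)\sim r^\sigma/[3^\nu\Gamma(1+\nu)]$. In closed subsectors of $\re z>0$, Watson's lemma therefore gives
\begin{equation}
X\sim\mu z^{-\sigma},\qquad Z\sim\mu z^{-1-\sigma},\qquad L\sim(1+\sigma)\mu z^{-2-\sigma},\qquad\mu=\frac{\Gamma(1+\sigma)}{3^\nu\Gamma(1+\nu)}. \label{watson}
\end{equation}
This is Eq.~\eqref{right}, with $C_+=(1+\sigma)\mu$.

For the other directions we use the standard theorem on irregular singular points of linear differential equations (\cite{Wasow}, Sec.~19). In a sufficiently narrow sector around any direction, a fundamental system of formal solutions is the asymptotic expansion of a fundamental system of true solutions, and likewise for their derivatives. The third-order equation \eqref{ode} has the formal solutions
\begin{equation}
ze^s(1+d_1/s+\dots),\qquad z^{-2-\sigma}(1-d_2/s+\dots),
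\end{equation}
with series in powers of $1/s$. A third formal solution has leading term $z^{-2+\sigma}$, or $z^{-2}\log z$ if $\sigma=0$.

Cover $\Sigma$ by finitely many such sectors. On rays in the interior of $\Sigma$ the exponential solution dominates. Its coefficient is the limit of $L/ze^s$, and so takes the same value $C_0$ in overlapping sectors. The other two solutions are polynomially bounded, which gives Eq.~\eqref{grow}.

Next cover $-\Sigma$ in the same way. On rays in its interior the exponential solution decays, and Eq.~\eqref{watson} applies. Thus in each sector the coefficient of the third solution is zero, and that of the second is $C_+$. This gives Eq.~\eqref{decay}.

Suppose that $C_0=0$. Then $L$ is polynomially bounded in $\Sigma$ and, being real on the real axis, in the conjugate sector. It is bounded for $|\arg z|\leq\pi/6$ by Eq.~\eqref{watson}. In all remaining directions $\re s\leq0$, and there every solution is polynomially bounded. By Liouville's theorem $L$ would be a polynomial, contradicting Eq.~\eqref{right}. Hence $C_0\neq0$.

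To treat the negative axis, consider
\begin{equation}
Q(z)=Z(z)L(-z)+L(z)Z(-z)+z^2Z(z)Z(-z)+X(z)X(-z).
\end{equation}
The system \eqref{sys} gives $Q'=0$, and Eq.~\eqref{init} gives $Q=3$.

If $\sigma>0$, the function $X$ obeys $X'''=z^2X''+zX'-\sigma^2X$. The formal solutions of this equation have leading terms $z^{\pm\sigma}$ and $z^{-3}e^s$, and the last decays on the negative axis. For some constant $\beta$, possibly zero, we then have
\begin{equation}
X(-x)=x^\sigma[\beta+o(1)],\qquad Z(-x)=x^{\sigma-1}[\beta+o(1)],\qquad L(-x)=x^{\sigma-2}[(\sigma-1)\beta+o(1)].
\end{equation}
Letting $x\to\infty$ in $Q(x)=3$ gives $2\mu\beta=3$. Therefore $C_+C_-=\frac32(\sigma^2-1)$.

If $\sigma=0$, then $X=1$, $\mu=1$ and $Z''=z^2Z'+zZ$. The formal solutions have leading terms $z^{-1}$ and $z^{-1}e^s$. Thus $Z(-x)=x^{-1}[\beta+o(1)]$ and $L(-x)=x^{-2}[-\beta+o(1)]$. Now $Q=3$ gives $\beta=2$, so that $C_+C_-=-2$. This proves Eqs.~\eqref{left} and \eqref{gamma}.

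\section{Uniqueness for a perturbed Laplace transform}\label{volt}

We show that Eqs.~\eqref{K} and \eqref{lap} imply $m=0$ almost everywhere on $(t_*-\epsilon,t_*)$, where $\epsilon=\min(t_*/4,1/2\ell)$. For $K=1$ this is a known support property of the Laplace transform, used for instance in inverse spectral theory \cite{Simon}. We reduce the perturbed case to a Volterra equation.

Write $K=1+d(t)/s+K_2(s,t)$, where $K_2$ is holomorphic in $s$ and $|K_2|\leq C|s|^{-2}$. Let $\mathcal C$ be the boundary of $D_\ell$, oriented upward. On $\mathcal C$,
\begin{equation}
|e^{sv}|\leq(2+|\im s|)^{1/2}\qquad\text{for all }v\leq\epsilon. \label{cb}
\end{equation}
Deforming $\mathcal C$ to a vertical line, we find for such $v$ that
\begin{equation}
\frac1{2\pi i}\int_{\mathcal C}\frac{e^{sv}}{s^2}\,ds=v_+,\qquad\frac1{2\pi i}\int_{\mathcal C}\frac{e^{sv}}{s^3}\,ds=\frac{v_+^2}2,\qquad v_+=\max(v,0).
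\end{equation}
Define also
\begin{equation}
\theta(v,t)=\frac1{2\pi i}\int_{\mathcal C}\frac{e^{sv}}{s^2}K_2(s,t)\,ds .
\end{equation}
By Eq.~\eqref{cb}, the integrand is still $O(|s|^{-3/2})$ after two derivatives in $v$. Hence $\theta$ is twice continuously differentiable in $v\leq\epsilon$, with derivatives bounded uniformly in $t$. Closing the contour to the right shows that $\theta=0$ for $v\leq0$.

Take $x\in(t_*-\epsilon,t_*)$. Multiply the left side of Eq.~\eqref{lap} by $e^{-sx}/(2\pi is^2)$ and integrate over $\mathcal C$. The integrand is holomorphic and $O(s^{-2})$ in $D_\ell$, because $x>3t_*/4$, so the integral vanishes. Equation \eqref{cb} allows us to exchange the two integrations, which gives
\begin{equation}
\int_x^{t_*}dt\,m(t)\left[(t-x)+\tfrac12d(t)(t-x)^2+\theta(t-x,t)\right]=0 .
\end{equation}
Differentiating twice in $x$, we obtain for almost every $x$
\begin{equation}
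m(x)+\int_x^{t_*}dt\,\big[d(t)+\partial_v^2\theta(t-x,t)\big]\,m(t)=0 .
\end{equation}
The kernel is bounded, so $|m(x)|\leq C\int_x^{t_*}|m(t)|\,dt$. Gronwall's inequality gives $m=0$ almost everywhere on $(t_*-\epsilon,t_*)$.

\end{document}
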